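\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Sph{\mathbb S}
\def\D{\mathrm D}
\def\dd{\,\mathrm d}
\def\ii{\mathrm i}
\def\ee{\mathrm e}
\def\eps{\varepsilon}
\def\pa{\partial}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Hyperbolic systems with rough coefficients]{Strichartz estimates for hyperbolic systems with rough coefficients and degenerate Fresnel surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global in time Strichartz estimates without loss for hyperbolic systems whose coefficients depend on time and space and whose Fresnel surfaces may have vanishing curvature. For convex surfaces of any finite type two space derivatives of the coefficients suffice, and the estimates which hold uniformly for frozen coefficients remain true. For non-convex surfaces of index $k\ge3$ we show that $k$ derivatives suffice and that fewer do not. In particular, the $C^2$ theory of Smith and Tataru breaks down at an ordinary inflection point.
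\end{abstract}
\keywords{Hyperbolic systems, dispersive estimates, Strichartz estimates, rough coefficients, finite type, wave packets}
\subjclass[2020]{35L45, 35B45, 42B20}
\maketitle

\section{Introduction}

We study first order hyperbolic systems
\begin{equation}\label{eq:sys}
\D_tU=A(t,x,\D)U+F,\qquad t\ge0,\quad x\in\R^n,\quad n\ge2,
\end{equation}
where $\D_t=-\ii\pa_t$, and ask when their solutions obey the Strichartz estimates
\begin{equation}\label{eq:Str}
\big\||\D|^{-\rho}U\big\|_{L^qL^r}\le C\big(\|U(0)\|_{L^2}+\|F\|_{L^1L^2}\big),
\qquad \rho=n\Big(\frac12-\frac1r\Big)-\frac1q .
\end{equation}
A pair $(q,r)$ is called \emph{$\sigma$-admissible} if $2\le q\le\infty$, $2\le r<\infty$ and $\frac1q\le\sigma(\frac12-\frac1r)$. These are the pairs which correspond to the dispersive decay rate $t^{-\sigma}$.

For constant coefficients the rate is determined by the Fresnel surfaces, the level sets of the characteristic roots. For systems and for higher order equations their curvature may vanish. Sugimoto \cite{Su94,Su96} obtained $\sigma=(n-1)/\gamma$ for convex surfaces with order of contact $\gamma$, and $\sigma=1/\gamma_0$ for non-convex surfaces of index $\gamma_0$; see also \cite{RS10}. In the convex case the exact rate is given by the areas of caps, by the theorem of Bruna, Nagel and Wainger \cite{BNW}. Matsuyama and Ruzhansky \cite{MR10} and Ruzhansky and Wirth \cite{RW} extended Sugimoto's estimates to coefficients depending on time only, in the latter paper with a loss $t^\eps$. Fourier integrals with $x$-dependent phases are estimated in \cite{RW2}, but there the geometric conditions are imposed on the phase rather than on the equation.

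For $x$-dependent coefficients the sharp theory rests on non-vanishing curvature. Smith \cite{Sm} and Tataru \cite{Ta} proved that two derivatives of the metric suffice for the wave equation, and this is optimal \cite{SS,ST}. Koch and Tataru \cite{KT} treated general $C^2$ symbols with $d$ non-vanishing principal curvatures and obtained $\sigma=d/2$, so that degenerate directions contribute nothing. Global estimates for wave equations are due to Metcalfe and Tataru \cite{MT}. For later work on rough coefficients see \cite{CS,FM,ScT}, and \cite{ScS} for the conical points of Maxwell's equations.

Here we treat degenerate curvature and rough $x$-dependence together. The main results are the following.
\begin{itemize}
\item For convex Fresnel surfaces of \emph{any} finite type, two space derivatives give the estimates with the exponent $\sigma$ of the frozen coefficients, globally in time under a scale invariant integrability condition (Theorem \ref{thm:convex} and Corollary \ref{cor:freeze}). This applies to the largest root of every uniformly strictly hyperbolic differential system.
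\item For non-convex surfaces with $\gamma_0\le k$, where $k\ge3$, the same holds with $\sigma=1/k$ if there are $k$ space derivatives (Theorem \ref{thm:nonconvex}).
\item The last statement is false for $C^s$ coefficients with $s<k$, for every $k\ge3$ and $n\ge2$. For $k=3$ it fails arbitrarily close to every planar differential system with ordinary inflection points (Theorem \ref{thm:sharp}).
\end{itemize}
As far as we know, the convex result is new even for smooth $x$-dependent coefficients.

As in \cite{Sm,Ta,KT} we propagate wave packets, and we regularise at the time-dependent scale of \cite{MT}. In those papers decay comes from counting the packets which reach a given point. For the model $|\xi|^\gamma$ this gives the exponent $\frac{n-1}{2(\gamma-1)}$ instead of $\frac{n-1}\gamma$, so cancellation between packets is indispensable. Theorem \ref{thm:rep} represents the solution by oscillatory integrals which retain this cancellation. Their amplitudes are rough. The main observation, Lemma \ref{lem:G}, is that convexity bounds the roughness in each direction by the \emph{square root} of the oscillation of the phase in that direction. Radial integration by parts in the manner of \cite{Su94,Ru09} then gives the dispersive estimate of Proposition \ref{prop:convex}; Proposition \ref{prop:nonconvex} is its non-convex counterpart. These pointwise estimates concern the regularised equation. For the rough system itself we claim only space-time estimates. Section \ref{sec:ex} contains examples, and the appendix lists the quoted results.

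\section{Prerequisites}

\subsection{Basic assumptions}
Let $I\subset[0,\infty)$ be an interval and $k\ge2$ an integer. The symbol $A(t,x,\xi)\in\mathbb C^{m\times m}$ is continuous, and it is smooth and positively homogeneous of degree one in $\xi\ne0$. We write $a(t,x,\D)$ for the Kohn--Nirenberg and $a^w$ for the Weyl quantisation. Derivatives in $(t,x)$ are weak derivatives.

\medskip\noindent
{\bf (A1)$_k$} {\sl Regularity of coefficients.} There are functions $\mu,\mu_0\ge0$ such that
\[
|\pa_x^\alpha\pa_\xi^\beta A|\le C_\beta\,\mu(t)^{|\alpha|},\qquad
|\pa_t\pa_\xi^\beta A|\le C_\beta\,\mu_0(t)
\]
for $|\xi|=1$, $|\alpha|\le k$ and all $\beta$, and
\[
\mathcal N=1+\int_I(\mu_0+\kappa)\dd t<\infty,\qquad\text{where }\ \kappa=\mu+t^{k-1}\mu^k .
\]
Note that $t^{a-1}\mu^a\le\kappa$ for $1\le a\le k$, and that $\mathcal N$ is invariant under dilations of $(t,x)$.

\medskip\noindent
{\bf (A2)} {\sl An isolated real root.} $\lambda(t,x,\xi)$ is a continuous, real, semisimple eigenvalue of $A$, homogeneous of degree one, at distance at least $c|\xi|$ from the rest of the spectrum.

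\medskip
Let $\Pi(t,x,\xi)$ be its eigenprojection. By the Riesz formula, $\Pi$ and $\lambda$ satisfy the bounds in (A1)$_k$. To describe the geometry we use the deviation of $\lambda$ from its tangent planes,
\[
\Delta(t,x;\xi,\eta)=\lambda(t,x,\eta)-\nabla_\xi\lambda(t,x,\xi)\cdot\eta .
\]
The following conditions are required uniformly in $(t,x)$ and $\xi\in\Sph^{n-1}$.

\medskip\noindent
{\bf (A3)} {\sl Convexity and finite type.} For a fixed sign and some integer $\gamma\ge2$ we have $\pm\Delta\ge c|\xi-\eta|^\gamma$ for all $\eta\in\Sph^{n-1}$. In particular, $\pm\lambda$ is convex in $\xi$.

\medskip\noindent
{\bf (A4)} {\sl Size of caps.} The set $\{\eta\in\Sph^{n-1}:|\Delta|\le h\}$ has measure at most $Ch^\sigma$ for all $h>0$.

\medskip
Condition (A3) implies (A4) with $\sigma=(n-1)/\gamma$, but a larger $\sigma$ is often available. In the non-convex case both are replaced by the uniform version of $\gamma_0\le k$:

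\medskip\noindent
{\bf (A5)$_k$} {\sl Finite type in some direction.} $\max_{|w|=1}\sum_{j=2}^k|(w\cdot\nabla_\xi)^j\lambda|\ge c$.

\medskip
Implicit constants may depend on dimensions, exponents, orders of derivatives and the constants in these assumptions. They never depend on $I$, $\mu$ or $\mu_0$. Dependence on the parameters $\delta$ and $L$ introduced below is always indicated.

\subsection{Reduction to a scalar equation}
Let $P_\Lambda$, $\Lambda\in2^{\mathbb Z}$, be Littlewood--Paley projections to $\Lambda/2\le|\xi|\le2\Lambda$. For a solution $U\in C(I;L^2)$ of \eqref{eq:sys} put
\[
u=\Pi(t,x,\D)U,\qquad u_\Lambda=P_\Lambda u,\qquad f_\Lambda=(\D_t-\lambda(t,x,\D))u_\Lambda .
\]

\begin{lem}\label{lem:red}
Assume (A1)$_k$ and (A2). Then, with norms in $L^2(\R^n)$ and for almost every $t$,
\[
\Big(\sum_\Lambda\|f_\Lambda\|^2\Big)^{1/2}\lesssim\|F\|+(\mu_0+\mu)\|U\|,\qquad
\Big|\frac{\mathrm d}{\mathrm dt}\|u_\Lambda\|\Big|\lesssim\|f_\Lambda\|+\mu\|u_\Lambda\| .
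\]
\end{lem}

\begin{proof}
Expansion in spherical harmonics writes each symbol as a rapidly convergent sum of products of a function $a(t,x)$ and a Fourier multiplier. If $m_0,m_1$ are multipliers of orders $0$ and $1$, Theorem \ref{thm:quoted}(a) bounds $[m_1(\D),a]$ and
\[
[m_0(\D),a]m_1(\D)=[m_0m_1(\D),a]-m_0(\D)[m_1(\D),a]
\]
by $C\|\nabla_xa\|_\infty$. The symbols satisfy $\Pi A=\lambda\Pi$. Hence the operators
\[
\Pi(t,x,\D)A(t,x,\D)-\lambda(t,x,\D)\Pi(t,x,\D),\quad
\lambda(t,x,\D)^*-\lambda(t,x,\D),\quad \Big[\sum\pm P_\Lambda,\lambda(t,x,\D)\Big]
\]
have norm $O(\mu)$, while $(\D_t\Pi)(t,x,\D)$ has norm $O(\mu_0)$. Averaging over the signs gives the first inequality. The second is the energy estimate.
\end{proof}

\subsection{The regularised symbol}\label{sec:reg}
In this subsection, in Section \ref{sec:rep} and in Sections \ref{sec:cvx} and \ref{sec:ncvx} we work at unit frequency and assume
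\begin{equation}\label{eq:small}
I\subset[1,\infty),\qquad\int_I(\mu_0+\kappa)\dd t\le\eps ,
\end{equation}
with $\eps$ small. Fix real $\varphi,\chi\in C_0^\infty(\R^n\setminus0)$ such that $\varphi=1$ for $\frac12\le|\xi|\le2$, $\varphi$ is supported in $\frac14\le|\xi|\le4$, and $\chi=1$ for $\frac1{16}\le|\xi|\le16$. With an even probability density $\phi\in C_0^\infty(\R^n)$ define
\begin{equation}\label{eq:p}
p(t,x,\xi)=-\chi(\xi)\int\lambda(t,x-\sqrt t\,x',\xi)\,\phi(x')\dd x' .
\end{equation}
Let $S(t,s)$ be the unitary propagator of $\D_t+p^w$. We have
\begin{equation}\label{eq:symb}
|\pa_x^\alpha\pa_\xi^\beta p|\lesssim\mu^a\,t^{(a-|\alpha|)/2},\qquad 0\le a\le\min(|\alpha|,k).
\end{equation}
In particular $|\pa_x^\alpha\pa_\xi^\beta p|\lesssim\omega_{|\alpha|}$, where
\[
\omega_0=1+t\kappa,\qquad\omega_1=\kappa,\qquad\omega_a=\kappa t^{-a/2}\quad(a\ge2).
\]
The mollification changes $\chi\lambda$ and its $\xi$-derivatives by $O(t\mu^2)$. The kernels of $p^w$ and $p(t,x,\D)$ differ by $O(\mu\langle x-y\rangle^{-n-1})$. Schur's test therefore gives
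\begin{equation}\label{eq:err}
\|(\lambda(t,x,\D)+p^w)\varphi(\D)\|_{L^2\to L^2}\lesssim\kappa(t).
\end{equation}

Fix $s<T$ in $I$ with $T-s\ge1$. There is a time $t'$ in the second half of $[s,T]$ with $\kappa(t')\le2\eps/(T-s)$. Put $p_*(\xi)=-\chi(\xi)\lambda(t',0,\xi)$. In \eqref{eq:p} we first replace $\lambda(t,\cdot)$ by $\lambda(t',\cdot)$, then remove the mollification, and then move $x$ to $0$. This shows that
\begin{equation}\label{eq:frozen}
\|p(t,x,\cdot)-p_*\|_{C^k}\lesssim\eps\Big(1+\frac{|x|}{T-s}\Big),\qquad s\le t\le T .
\end{equation}
If $T<2s$, we shift time, together with $p$, $\mu$ and $\kappa$, so that $[s,T]$ becomes $[T-s,2(T-s)]$. The shift decreases $t$, so it preserves \eqref{eq:symb}, \eqref{eq:frozen} and the inequalities $t^{a-1}\mu^a\le\kappa$. Thus in estimating $S(T,s)$ we may and do assume that $1\le s\le T/2$. The hypotheses are invariant under translations in $x$, so it suffices to consider the source $\delta_0$.

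\section{Representation of solutions}\label{sec:rep}

\subsection{Wave packets}
For $z=(x,\xi)$ let $\mathcal W_zv(X)=\ee^{\ii\xi\cdot(X-x)}v(X-x)$. Then
\begin{equation}\label{eq:WW}
\mathcal W_{(x,\xi)}\mathcal W_{(Y,\Xi)}=\ee^{\ii\xi\cdot Y}\mathcal W_{(x+Y,\xi+\Xi)} .
\end{equation}
A \emph{ray} is a solution $z(t)$ of $\dot x=p_\xi$, $\dot\xi=-p_x$. Direct differentiation shows that along a ray
\begin{equation}\label{eq:packet}
S(t,t')\mathcal W_{z(t')}v(t')=\exp\Big(\ii\int_{t'}^t(\xi\cdot\dot x-p)\Big)\mathcal W_{z(t)}v(t)
\quad\text{if}\quad(\D_t+R^w)v=0,
\end{equation}
where $R(t,z')=p(t,z(t)+z')-p(t,z(t))-\nabla p(t,z(t))\cdot z'$.

Let $g$ be an $L^2$-normalised Gaussian, and let $\|v\|_{(N)}=\sum_{|\alpha|+|\beta|\le N}\|x^\alpha\D^\beta v\|_{L^2}$. The next lemma is the wave packet estimate of \cite[Section 4]{KT} with a parameter.

\begin{lem}\label{lem:packet}
For every $N$ there is an $N'$ with the following property. Let $R(t,z)$ be a real symbol which depends on a parameter $\theta$ and satisfies $R(t,0)=0$, $\nabla R(t,0)=0$. Let $l_0\le N$, $M\ge1$ and
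\[
\int\sup_z|\pa_\theta^l\pa_z^\alpha R|\dd t\le C_0M^l,\qquad l\le l_0,\quad2\le|\alpha|\le N' .
\]
Then a Schwartz solution of $(\D_t+R^w)v=0$ with initial value $g$ satisfies $\|\pa_\theta^lv(t)\|_{(N)}\le CM^l$ for $l\le l_0$, where $C=C(n,N,C_0)$.
\end{lem}

\begin{proof}
Let $P$ be a monomial of degree $d\le3N$ in $x$ and $\D$. Then $[P,R^w]$ is a sum of terms $(\pa^\alpha R)^wP'$ with $|\alpha|\ge1$ and $\deg P'=d-|\alpha|$. By Taylor's formula $\nabla R=\sum z_iR_i$ and $R=\sum z_iz_jR_{ij}$, where $R_i$, $R_{ij}$ and their derivatives are bounded by derivatives of $R$ of order at least two. The Calder\'on--Vaillancourt theorem now gives
\[
\|[P,R^w]v\|_{L^2}\le h(t)\|v\|_{(d)},\qquad
\|(\pa_\theta^lR)^wv\|_{(d)}\le M^lh(t)\|v\|_{(d+2)},\qquad\int h\dd t\le C .
\]
As $R^w$ is symmetric, Gronwall's inequality shows that the evolution is bounded in $\|\cdot\|_{(d)}$. Differentiating the equation in $\theta$ and using Duhamel's formula, we get $\|\pa^l_\theta v\|_{(3N-2l)}\le CM^l$ by induction on $l$.
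\end{proof}

\subsection{Broken rays}
A packet of fixed width does not stay coherent on $[s,T]$ when $T/s$ is large. We therefore change the width from time to time. Let $L\ge2$ be a large number and let $J$ be the least integer with $sL^J\ge T$. Put $t_j=sL^j$ for $0\le j<J$, $t_J=T$ and $\ell_j=\sqrt{t_j}$.

Let $Z=(Z_1,\dots,Z_J)$, where $Z_j=(Y_j,\Xi_j)\in\R^{2n}$ and $Y_J=0$. A \emph{broken ray} with jumps $Z$ starts at $z(s)=(0,\eta)$, is a ray between the times $t_j$, and satisfies $z(t_j+)=z(t_j-)+Z_j$. Its \emph{final frequency} is $\xi=\xi(T+)$. We measure the jumps by
\[
K=K(Z)=1+\sum_j\big(|Y_j|/\ell_j+\ell_j|\Xi_j|\big).
\]
Then
\begin{equation}\label{eq:drift}
|x(t)|\lesssim T+K\sqrt T,\qquad|\xi(t)-\xi|\le C\eps+Kt^{-1/2}.
\end{equation}
The difference of two broken rays with the same jumps is continuous, and the following lemma applies to it.

\begin{lem}\label{lem:lin}
Let $\varsigma\in\{0,\frac12\}$. Let $y,\zeta$ be absolutely continuous on $[s,T]$, with $y(s)=0$ and
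\[
|\dot y|\lesssim\kappa|y|+|\zeta|+f_1,\qquad|\dot\zeta|\lesssim\kappa\big(|y|/t+|\zeta|\big)+f_2 .
\]
Put $H=T^\varsigma|\zeta(T)|+\sup_tt^{\varsigma-1}\int_s^tf_1+\int_s^Tt^\varsigma f_2$. If $\eps$ is small, then
\[
|y|\lesssim Ht^{1-\varsigma},\qquad|\zeta|\lesssim Ht^{-\varsigma},\qquad
\int_s^Tt^\varsigma|\dot\zeta|\lesssim\eps H+\int_s^Tt^\varsigma f_2 .
\]
\end{lem}

\begin{proof}
Let $H_1=\sup t^{\varsigma-1}|y|$ and $H_2=\sup t^\varsigma|\zeta|$. Integration from $s$ gives $H_1\lesssim\eps H_1+H_2+H$. Moreover $\int t^\varsigma|\dot\zeta|\lesssim\eps(H_1+H_2)+\int t^\varsigma f_2$, so integration from $T$ gives $H_2\lesssim\eps(H_1+H_2)+H$. The terms with $\eps$ can be absorbed.
\end{proof}

Applied with $\varsigma=0$ to the variational equation, the lemma shows that $\pa\xi/\pa\eta=\mathrm I+O(\eps)$. For fixed $Z$ the map $\eta\mapsto\xi$ is thus a diffeomorphism of $\R^n$. From now on broken rays are parametrised by their final frequency.

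Consider the broken rays $z(t,\theta)$ with fixed $Z$ and final frequencies $\xi_0+\theta w$. We call such a family \emph{$M$-regular of order $l_0$} if, for all $\alpha,\beta$ and $z'\in\R^{2n}$,
\begin{equation}\label{eq:regular}
\big|\pa_\theta^l\big[(\pa_x^\alpha\pa_\xi^\beta p)(t,z(t,\theta)+z')\big]\big|\lesssim M^l\omega_{|\alpha|}(t),\qquad l\le l_0 .
\end{equation}

\subsection{Combination of the steps}

\begin{thm}\label{thm:rep}
Let $N\in\mathbb N$ and let $\eps$ be small depending on $N$ and $L$. Then
\begin{equation}\label{eq:rep}
\varphi(\D)S(T,s)\delta_0(X)=\int\mathcal I(Z)\dd Z,\qquad
\mathcal I(Z)=\int\ee^{\ii\Phi}\,b(\xi,Z)\varphi(\xi)\dd\xi ,
\end{equation}
where $\Phi=X\cdot\xi-\psi_0-\psi_1$ is real and
\begin{equation}\label{eq:psi}
\nabla_\xi\psi_0=x(T),\qquad\psi_1=\sum_j\big(\Xi_j\cdot x(t_j-)-Y_j\cdot\xi(t_j-)\big).
\end{equation}
There is a function $\Omega(Z)$ such that $|b|\le\Omega$, such that $|\pa_\theta^lb|\le M^l\Omega$ for $l\le l_0$ along every $M$-regular family of order $l_0\le N$, and such that
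\begin{equation}\label{eq:Omega}
\int K^N\Omega\dd Z\le C_L\,(T/s)^{C/\log L}
\end{equation}
with $C$ independent of $L$.
\end{thm}

\begin{proof}
{\sl Construction.} We start from $\delta_0=(2\pi)^{-n}g(0)^{-1}\int\mathcal W_{(0,\eta)}[g(\cdot/\ell_1)]\dd\eta$. On $[t_{j-1},t_j]$ formula \eqref{eq:packet} carries the profile $g(\cdot/\ell_j)$ into a profile $v_j(\cdot/\ell_j)$. For $j<J$ Fourier inversion gives
\[
v_j(\cdot/\ell_j)=\int c_j(Z_j)\,\mathcal W_{Z_j}[g(\cdot/\ell_{j+1})]\dd Z_j,
\]
\[
c_j(Y,\Xi)=(2\pi\ell_{j+1})^{-n}\int\ee^{-\ii\Xi\cdot(X-Y)}g\Big(\frac{X-Y}{\ell_{j+1}}\Big)v_j\Big(\frac X{\ell_j}\Big)\dd X .
\]
In the last step we write $v_J(X/\ell_J)=\int c_J(\Xi_J)\ee^{\ii\Xi_J\cdot X}\dd\Xi_J$. We iterate, use \eqref{eq:WW}, and change variables from $\eta$ to $\xi$. The result is \eqref{eq:rep} with
\[
b=\frac{c_1\cdots c_J}{(2\pi)^ng(0)}\det\frac{\pa\eta}{\pa\xi},\qquad
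\Phi=\xi\cdot(X-x(T))+\int_s^T(\xi(t)\cdot\dot x-p)\dd t+\sum_jY_j\cdot\xi(t_j-).
\]
By the bounds below all integrals converge absolutely after pairing with a Schwartz function. The differential of the action over $(t_{j-1},t_j)$ is the increment of $\xi(t)\cdot\mathrm dx(t)$ over that interval. Summing over $j$ at fixed $Z$, we get
\[
\mathrm d\Phi=(X-x(T))\cdot\mathrm d\xi-\sum_j\big(\Xi_j\cdot\mathrm dx(t_j)-Y_j\cdot\mathrm d\xi(t_j)\big),
\]
which is \eqref{eq:psi}.

{\sl The coefficients.} The symbol in the equation for $v_j$ is $R(t,\ell_jx',\xi'/\ell_j)$. By \eqref{eq:regular}, its derivatives $\pa_\theta^l\pa_{x'}^\alpha\pa_{\xi'}^\beta$ with $|\alpha|+|\beta|\ge2$ are bounded on $[t_{j-1},t_j]$ by
\[
CM^l\ell_j^{|\alpha|-|\beta|}\omega_{|\alpha|}\le CM^l\big(t_j^{-1}+L^{|\alpha|/2}\kappa\big).
\]
For $l=0$ this holds along every broken ray. Lemma \ref{lem:packet} uses a number of derivatives which does not depend on $L$. Hence, once $\eps$ is small depending on $L$, it applies with constants independent of $L$. Let $N_1=N+2n+1$. Integration by parts in the formula for $c_j$, using $\ell_j\le\ell_{j+1}$, gives $|\pa_\theta^lc_j|\le CM^l\Omega_j$, where
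\[
\Omega_j=\Big(\frac{\ell_j}{\ell_{j+1}}\Big)^n\Big(1+\frac{|Y_j|}{\ell_{j+1}}+\ell_j|\Xi_j|\Big)^{-N_1}\ (j<J),\qquad
\Omega_J=\ell_J^n(1+\ell_J|\Xi_J|)^{-N_1}.
\]

{\sl The Jacobian.} The pair $(y,\zeta)=\pa z(t)/\pa\xi$ solves the variational equation with $y(s)=0$ and $\zeta(T)=\mathrm I$. We claim that $|\pa_\theta^ly|\lesssim M^lt$ and $|\pa_\theta^l\zeta|\lesssim M^l$. Indeed, by induction and \eqref{eq:regular}, the $l$ times differentiated equation has sources $f_1\lesssim M^l\omega_0$ and $f_2\lesssim M^l\kappa$, and Lemma \ref{lem:lin} applies with $\varsigma=0$. At $t=s$ this bounds the $\theta$-derivatives of $\pa\eta/\pa\xi$.

By the Leibniz rule we may take $\Omega=C^J\Omega_1\cdots\Omega_J$. Since $\ell_{j+1}\le\sqrt L\,\ell_j$, we obtain $\int K^N\Omega\dd Z\le L^{N/2}C^J$ with a larger $C$. Finally, $J\le1+\log(T/s)/\log L$.
\end{proof}

\section{Examples}\label{sec:ex}

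\subsection{Classes of coefficients}
On a bounded interval, (A1)$_k$ holds if the coefficients are bounded together with one time derivative and $k$ space derivatives. On $[0,\infty)$ it holds if, for instance, $\mu+\mu_0\lesssim(1+t)^{-1}(\log(\ee+t))^{-2}$. No smallness is required. The oscillating coefficients of \cite{RW} and their $x$-dependent analogues have $\mu=\mu_0=(1+t)^{-1}(\log(\ee+t))^\nu$. For these $\mathcal N\lesssim(\log(\ee+T))^{1+k\nu}$ on $[0,T]$, so that estimate \eqref{eq:main} below loses only a power of a logarithm relative to the energy.

\subsection{Convex characteristics}
A model for (A3) is $\lambda=(\sum_ja_j(t,x)\xi_j^\gamma)^{1/\gamma}$ with $\gamma$ even and $a_j\ge c$. The next statement is a uniform version of a bound of Sugimoto \cite{Su94}. It covers differential systems and the companion systems of scalar equations of order $m$.

\begin{prop}\label{prop:top}
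Assume (A1)$_2$ and $m\ge2$. Let $\det(\tau-A(t,x,\xi))$ be a polynomial in $(\tau,\xi)$ with real roots in $\tau$. If the largest root $\lambda$ is simple and satisfies (A2), then it satisfies (A3) with $\gamma=2\lfloor m/2\rfloor$.
\end{prop}

\begin{proof}
The root $\lambda$ is convex by \cite{Ga}. The smallest root is $-\lambda(-\xi)$, so $\lambda(\xi)+\lambda(-\xi)>0$ for $\xi\ne0$. For orthonormal $\xi,w$ consider the analytic function $f(\theta)=\Delta(\xi,\xi+\theta w)\ge0$. It does not vanish identically, since otherwise $\theta\to\pm\infty$ would give $\lambda(w)+\lambda(-w)=0$. Its order of vanishing at $0$ is even. It equals that of
\[
\det\big(\nabla\lambda(\xi)\cdot(\xi+\theta w)-A(\xi+\theta w)\big),
\]
a polynomial in $\theta$ of degree at most $m$. So the order is at most $\gamma$. The characteristic polynomials with the given bounds form a compact set, whence $\sum_{j\le\gamma}|f^{(j)}(0)|\ge c$ uniformly. Taylor's formula and the monotonicity of $f$ give $f(\theta)\ge c\,\theta^\gamma$ for small $\theta>0$. This is (A3) for $\eta$ near $\xi$. For the other $\eta$ we have $\Delta(\xi,\eta)>0$, by convexity if $\eta\ne-\xi$ and by the first remark if $\eta=-\xi$. Compactness completes the proof.
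\end{proof}

\subsection{Non-convex characteristics}\label{sec:exnc}
We describe two constant coefficient symbols $A_0$ satisfying (A5)$_k$. Each lies in a smooth family $A_\nu$, with $\nu$ small, which has a root of the form
\begin{equation}\label{eq:family}
\lambda_\nu=\nu Q+c(\nu)P+O\big(|\xi_1|^{k+1}|\xi|^{-k}\big),\qquad
Q=\frac{\xi_1^2}{2\varpi(\xi)},\quad P=\frac{\xi_1^k}{\varpi(\xi)^{k-1}},
\end{equation}
in a cone around $e_n$. Note that (A5)$_k$ is stable under small perturbations.

\smallskip
(a) {\sl Scalar symbols, $n\ge2$ and $k\ge3$.} Take $\varpi=|\xi|$ and $A_\nu=\nu Q+P$. On a plane containing $e_1$ we have $A_0=|\xi|f(\theta)$ in polar coordinates, with $f=\sin^k\theta$. The second derivative along a tangent line to the unit circle is a smooth positive multiple of
\[
f''+f=(k-1)\sin^{k-2}\theta\,\big(k-(k+1)\sin^2\theta\big).
\]
All zeros of this function have order at most $k-2$, so (A5)$_k$ holds.

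\smallskip
(b) {\sl Planar differential systems, $n=2$ and $k=3$.} Let $A_0$ be any strictly hyperbolic differential system with a root which satisfies (A5)$_3$ and has an inflection point. After a rotation and a Galilean transformation this root equals $\xi_2f(\xi_1/\xi_2)$ near $e_2$, where $f(0)=f'(0)=f''(0)=0$ and $f'''(0)\ne0$. Define $y=y(\nu)$ by $f''(y)=\nu$, and put $\varpi=\xi_2$ and
\[
A_\nu(\xi)=A_0(\xi_1+y\xi_2,\xi_2)-\big(f(y)\xi_2+f'(y)\xi_1\big)\mathrm I .
\]
Such systems exist. Smoothing the crossings of two concentric ellipses generically gives a strictly hyperbolic quartic with a non-convex oval and ordinary flexes. By \cite{HV} it is the characteristic polynomial of a symmetric $4\times4$ system.

\section{Dispersive and Strichartz estimates}

In the next two subsections $\delta>0$ is a small constant and
\[
t_*=(K/\delta)^2 .
\]
By \eqref{eq:drift}, $|\xi(t)-\xi|\le C\eps+\delta$ for $t\ge t_*$. The parameters are chosen in the order $\delta$, $L$, $\eps$. Using a partition of unity we assume that $\varphi$ in \eqref{eq:rep} is supported in a ball of radius $\delta$.

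\subsection{The convex case}\label{sec:cvx}
Assume (A1)$_2$, (A2), (A3) with the minus sign, and (A4). Where $\chi=1$, the function $p(t,x,\cdot)$ is then an average of the convex functions $-\lambda(t,x',\cdot)$. After a rotation the ball containing $\supp\varphi$ is centred on the positive $\xi_n$-axis.

Fix $Z$ with $t_*\le T/2$, a value of $\xi_n$ taken on $\supp\varphi$, and the horizontal disc $\mathcal B=\{(\xi',\xi_n):|\xi'|\le\delta\}$. Let $\xi_0,\,\xi_0+w\in\mathcal B$, and let $z_0=(x_0(t),\xi_0(t))$ be the broken ray with final frequency $\xi_0$. We transport $w$ along it by
\[
\dot w(t)=-\nabla_x\big(w(t)\cdot p_\xi\big)(t,z_0(t)),\qquad w(T)=w .
\]
Thus $w(t)=\Gamma(t)w$ with $\Gamma(t)=\mathrm I+O(\eps)$. Put
\[
B(t,x,\xi;v)=p(t,x,\xi+v)-p(t,x,\xi)-p_\xi(t,x,\xi)\cdot v .
\]
For $0\le\theta\le2$ let $G_0$, $G_1$, $G_2$ be the values of $B$, $\nabla_vB$, $\nabla_xB$ at $(t,z_0(t);\theta w(t))$. Define
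\[
e(t)=\begin{cases}G_0(t,1),&t\ge t_*,\\1,&t<t_*,\end{cases}\qquad
E(w)=\int_{\max(s,t_*)}^Te\dd t,\qquad M^2=t_*+E(w).
\]
Then $\int_s^Te\dd t\le M^2$ and $K\le\delta M$.

\begin{lem}\label{lem:G}
For all $l\ge0$ and $0\le\theta\le2$,
\[
|\pa_\theta^lG_0|\lesssim e,\qquad|\pa_\theta^lG_1|\lesssim e^{1/2},\qquad|\pa_\theta^lG_2|\lesssim\mu\,e^{1/2}.
\]
\end{lem}

\begin{proof}
For $t<t_*$ this follows from \eqref{eq:symb}. Let $t\ge t_*$. Then $\xi_0(t)$ is nearly vertical and $w(t)$ is nearly horizontal, so (A3) gives $|w|^\gamma\lesssim e\lesssim1$. For $l\ge\gamma$ the three derivatives are $O(|w|^l)$, $O(|w|^l)$ and $O(\mu|w|^l)$, and the claim follows.

By convexity $0\le G_0\le e$ for $0\le\theta\le1$. The interpolation inequality
\[
\|f^{(l)}\|_{L^\infty(0,1)}\lesssim\|f\|_{L^\infty(0,1)}+\|f^{(\gamma)}\|_{L^\infty(0,1)},\qquad l\le\gamma,
\]
and Taylor's formula give the bounds for $G_0$ on $[0,2]$.

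Next, $B(t,x,\xi_0(t);v)\ge0$ for all $x\in\R^n$ and all $v$ in a ball of fixed radius. There $|\nabla_vB|+|\nabla_v^2B|\lesssim1$ and $|\nabla_x^2B|\lesssim\mu^2$. Glaeser's inequality, Theorem \ref{thm:quoted}(b), applied in $v$ and in $x$, yields $|G_1|^2\lesssim G_0\lesssim e$ and $|G_2|^2\lesssim\mu^2G_0\lesssim\mu^2e$. The orders $0<l<\gamma$ follow again by interpolation.
\end{proof}

Write the broken ray with final frequency $\xi_0+\theta w$ as
\[
z(t,\theta)=z_\theta(t)+d(t,\theta),\qquad z_\theta=(x_0(t),\xi_0(t)+\theta w(t)),\qquad d=(y,\zeta).
\]
The deviation $d$ is continuous in $t$, and $y(s)=0$, $\zeta(T)=0$ and $d(t,0)=0$.

\begin{lem}\label{lem:rays}
Let $M_l=M^{\max(l,1)}$. For $l\ge0$ and $0\le\theta\le2$,
\begin{equation}\label{eq:d}
|\pa_\theta^ly|\lesssim M_l\,t^{1/2},\qquad|\pa_\theta^l\zeta|\lesssim M_l\,t^{-1/2},
\end{equation}
and the family $z(t,\theta)$ is $M$-regular of every order. Moreover,
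\begin{equation}\label{eq:wy}
w\cdot y(T,\theta)=\int_s^T\pa_\theta G_0\dd t+O(\sqrt\eps\,M^2),\qquad
|\pa_\theta^l(w\cdot y(T,\theta))|\lesssim M^{l+2}.
\end{equation}
\end{lem}

\begin{proof}
By the definition of $w(t)$,
\[
\dot y=G_1+\big[p_\xi(z_\theta+d)-p_\xi(z_\theta)\big],\qquad
\dot\zeta=-G_2-\big[p_x(z_\theta+d)-p_x(z_\theta)\big].
\]
Lemma \ref{lem:G}, the Cauchy--Schwarz inequality and $t\mu^2\le\kappa$ give
\begin{equation}\label{eq:Gint}
t^{-1/2}\int_s^t|\pa_\theta^lG_1|\le\|\pa_\theta^lG_1\|_{L^2_t}\lesssim M,\qquad
\int_s^Tt^{1/2}|\pa_\theta^lG_2|\lesssim\sqrt\eps\,M .
\end{equation}
So Lemma \ref{lem:lin} with $\varsigma=\frac12$ proves \eqref{eq:d} for $l=0$.

Now differentiate the equations $l$ times and argue by induction. The terms containing $\pa_\theta^ld$ have the form allowed in Lemma \ref{lem:lin}. If all derivatives fall on $z_\theta$, we get a difference of values at $z_\theta+d$ and $z_\theta$, to which we apply the mean value theorem. Hence each remaining term from the brackets contains at least one of the factors $\pa_\theta^iy$, $\pa_\theta^i\zeta$ with $i<l$. Every factor of the first kind comes with an additional $x$-derivative of $p$. By \eqref{eq:symb} these terms are bounded by $CM^l(t^{-1/2}+\kappa t^{1/2})$ in the first equation, and by $CM^l\kappa t^{-1/2}$ in the second. Lemma \ref{lem:lin} and \eqref{eq:Gint} give \eqref{eq:d}.

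Since $\zeta(T)=0$, Minkowski's inequality gives $\|\pa_\theta^l\zeta\|_{L^2_t}\le\int t^{1/2}|\pa_\theta^l\dot\zeta|$. By the last estimate in Lemma \ref{lem:lin},
\begin{equation}\label{eq:L2}
\|\zeta\|_{L^2_t}\lesssim\sqrt\eps\,M,\qquad\|\pa_\theta^l\zeta\|_{L^2_t}\lesssim M_l .
\end{equation}
The chain rule, \eqref{eq:d} and $t^{1/2}\omega_{a+1}\le\omega_a$ show that \eqref{eq:regular} holds along $z_\theta+\tau d$ for each $\tau\in[0,1]$. For $\tau=1$ this is the asserted regularity.

Let $h(t,z)=w(t)\cdot p_\xi(t,z)$. Then $\frac{\mathrm d}{\mathrm dt}(w(t)\cdot y)=h(z_\theta+d)-h(z_0)-h_x(z_0)\cdot y$. We also have
\[
h(z_\theta)-h(z_0)=\pa_\theta G_0,\qquad h_\xi(z_\theta)=\pa_\theta G_1,\qquad h_x(z_\theta)-h_x(z_0)=\pa_\theta G_2 .
\]
Taylor expansion at $z_\theta$ therefore gives
\[
\frac{\mathrm d}{\mathrm dt}(w(t)\cdot y)=\pa_\theta G_0+\pa_\theta G_1\cdot\zeta+\pa_\theta G_2\cdot y
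+\int_0^1(1-\tau)\nabla^2h(z_\theta+\tau d)[d,d]\dd\tau .
\]
The last term is $O(\kappa M^2+|\zeta|^2)$. We integrate in $t$ and use \eqref{eq:d}, \eqref{eq:Gint} and \eqref{eq:L2} to obtain the first part of \eqref{eq:wy}. For the second part we differentiate $l$ times before integrating. The derivatives of $\nabla^2h$ are bounded by \eqref{eq:regular}. For the part $1$ of $\omega_0$ we use \eqref{eq:L2}, and for the part $t\kappa$ and for $\omega_1,\omega_2$ we use \eqref{eq:d}.
\end{proof}

\begin{prop}\label{prop:convex}
Assume (A1)$_2$, (A2), (A3) with the minus sign, and (A4). For every $\vartheta>0$ there is an $\eps>0$ such that \eqref{eq:small} implies
\begin{equation}\label{eq:disp}
\|\varphi(\D)S(T,s)\|_{L^1\to L^\infty}\le C_\vartheta\,(T/s)^\vartheta\,(T-s)^{-\sigma},\qquad s,T\in I,\quad T-s\ge1 .
\end{equation}
\end{prop}

\begin{proof}
Fix an integer $N>2\sigma$. By \eqref{eq:Omega} with $L$ large, it is enough to prove
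\begin{equation}\label{eq:goal}
|\mathcal I(Z)|\lesssim\Omega(Z)\,(t_*/T)^\sigma .
\end{equation}
This is trivial for $t_*>T/2$. Otherwise we fix $\xi_n$ and estimate the integral over $\mathcal B$. Choose for $\xi_0$ a point where $\Phi$ attains its maximum over $\mathcal B$. Take $\phi_1\in C_0^\infty(1,2)$ with $\int\phi_1(\theta)\theta^{1-n}\dd\theta=1$. Then
\[
\int_{\mathcal B}\ee^{\ii\Phi}b\varphi\dd\xi'=\int_{\R^{n-1}}\mathcal J(w)\dd w,\qquad
\mathcal J(w)=\int(\ee^{\ii\Phi}b\varphi)(\xi_0+\theta w)\,\phi_1(\theta)\dd\theta ,
\]
and $\mathcal J(w)=0$ unless $\xi_0+w\in\mathcal B$.

Fix such a $w$ and denote $\theta$-derivatives by primes. By the choice of $\xi_0$ we have $\Phi'(0)\le0$. Up to an affine function of $\theta$, the phase $\psi_1$ equals $\sum_j(\Xi_j\cdot y(t_j)-Y_j\cdot\zeta(t_j))$. By \eqref{eq:d} the derivative of order $l\ge1$ of this sum is $O(KM^l)=O(\delta M^{l+1})$. Hence \eqref{eq:psi} and \eqref{eq:wy} give
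\[
\Phi'(\theta)=\Phi'(0)-\int_s^T\pa_\theta G_0\dd t+O\big((\sqrt\eps+\delta)M^2\big),\qquad
|\pa_\theta^l\Phi'|\lesssim M^{l+2}\quad(l\ge1).
\]
For $\theta\ge1$ and $t\ge t_*$, convexity gives $\pa_\theta G_0\ge G_0(t,1)=e(t)$. The times $t<t_*$ contribute $O(t_*)$. So if $\delta$ and $\eps$ are small and $E(w)\ge C_1t_*$ with $C_1$ large, then
\[
\Phi'\le-\tfrac12M^2,\qquad|\pa_\theta^l(1/\Phi')|\lesssim M^{l-2}\qquad\text{on }[1,2].
\]
On the other hand, $|\pa_\theta^lb|\le M^l\Omega$ for $l\le N$ by Theorem \ref{thm:rep} and Lemma \ref{lem:rays}. Each integration by parts in $\theta$ thus gains a factor $M^{-1}$. Together with the trivial bound for $E(w)<C_1t_*$ this yields
\[
|\mathcal J(w)|\lesssim\Omega\,(1+E(w)/t_*)^{-N/2}.
\]

It remains to integrate in $w$. We have $E(w)\ge\int_{T/2}^Te\dd t$. For these times $e(t)$ is an average over $x'$ of $|\Delta(t,x';\xi_0(t),\xi_0(t)+\Gamma(t)w)|$, with weights independent of $w$. The points $\xi_0(t)+\Gamma(t)w$ lie in a hyperplane whose distance from the origin is comparable to one. So their radial projection to $\Sph^{n-1}$ is injective with Jacobian comparable to one. Jensen's inequality for the averages in $t$ and $x'$, followed by (A4), gives
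\[
\int_{\mathcal B-\xi_0}\Big(1+\frac{E(w)}{t_*}\Big)^{-N/2}\dd w
\lesssim\sup_{t,x,\xi}\int_{\Sph^{n-1}}\Big(1+\frac T{t_*}|\Delta(t,x;\xi,\eta)|\Big)^{-N/2}\dd\eta
\lesssim\Big(\frac{t_*}T\Big)^\sigma .
\]
This proves \eqref{eq:goal}.
\end{proof}

\subsection{The non-convex case}\label{sec:ncvx}

\begin{prop}\label{prop:nonconvex}
Assume (A1)$_k$, (A2) and (A5)$_k$ with $k\ge3$. Then the conclusion of Proposition \ref{prop:convex} holds with $\sigma=1/k$.
\end{prop}

\begin{proof}
It suffices to show that $|\mathcal I(Z)|\le C_\delta K\Omega\,T^{-1/k}$. This is trivial if $t_*>\delta T$. So let $t_*\le\delta T$, and hence $K\le\delta\sqrt T$.

The derivatives of a broken ray with respect to its final frequency satisfy
\begin{equation}\label{eq:raysk}
|\pa_\xi^\alpha x(t)|\lesssim t,\qquad|\pa_\xi^\alpha(\xi(t)-\xi)|\lesssim\eps,\qquad1\le|\alpha|\le k-1 .
\end{equation}
This follows by induction from Lemma \ref{lem:lin} with $\varsigma=0$, because the sources in the differentiated equations obey $f_1\lesssim\sum_{a<k}t^a\mu^a\lesssim1+t\kappa$ and $f_2\lesssim\sum_{a<k}t^a\mu^{a+1}\lesssim\kappa$. Since $k\ge3$, \eqref{eq:symb} gives $t|\nabla_x\pa_x^\alpha\pa_\xi^\beta p|\lesssim\omega_{|\alpha|}$. So every family with $|w|=1$ is $1$-regular of order one, and $|\nabla_\xi b|\le\Omega$.

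For small $\delta$, (A5)$_k$ provides a unit vector $w$ and an index $2\le j\le k$ such that $|\pa_w^jp_*|\ge c$ on the ball containing $\supp\varphi$. Here $\pa_w=w\cdot\nabla_\xi$. By \eqref{eq:psi} and \eqref{eq:raysk},
\[
\pa_w^j\psi_0=\int_s^T\pa_w^{j-1}\big[w\cdot p_\xi(t,z(t))\big]\dd t=\int_s^T(\pa_w^jp)(t,z(t))\dd t+O(\eps T),
\]
as the terms with $x$-derivatives of $p$ are $O(t\kappa)$. By \eqref{eq:frozen} and \eqref{eq:drift} the last integral equals $(T-s)\pa_w^jp_*(\xi)+O((\eps+\delta)T)$. Thus $|\pa_w^j\psi_0|\gtrsim T$. Also, by \eqref{eq:raysk},
\[
|\pa_w^i\psi_1|\lesssim K\sqrt T\le\delta T,\qquad1\le i\le k-1 .
\]

We integrate along segments parallel to $w$. If $j<k$, then $|\pa_w^j\Phi|\gtrsim T$, and van der Corput's lemma gives the bound $C\Omega T^{-1/j}$. If $j=k$, fix a large constant $C_1$. Outside an interval of length $O(KT^{-1/k})$ we have $|\pa_w^{k-1}\psi_0|\ge C_1KT^{1-1/k}$. Since $T^{1-1/k}\ge\sqrt T$, it follows that $|\pa_w^{k-1}\Phi|\ge T^{1-1/k}$ there. On the at most two remaining intervals, van der Corput's lemma of order $k-1\ge2$ gives the bound $C\Omega T^{-1/k}$.
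\end{proof}

\subsection{Main results}

\begin{thm}\label{thm:convex}
Assume (A1)$_2$, (A2), (A3) and (A4), and let $(q,r)$ be $\sigma$-admissible. Then every solution $U\in C(I;L^2)$ of \eqref{eq:sys} satisfies
\begin{equation}\label{eq:main}
\big\||\D|^{-\rho}\,\Pi(t,x,\D)U\big\|_{L^q(I;L^r)}\le C\mathcal N^{1/q}\big(\|U\|_{L^\infty(I;L^2)}+\|F\|_{L^1(I;L^2)}\big).
\end{equation}
\end{thm}

\begin{thm}\label{thm:nonconvex}
Assume (A1)$_k$, (A2) and (A5)$_k$ with $k\ge3$. Then \eqref{eq:main} holds for all $\frac1k$-admissible pairs.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:convex} and \ref{thm:nonconvex}]
Complex conjugation replaces $\lambda$ by $-\lambda(t,x,-\xi)$, so in (A3) we may assume the minus sign. In the non-convex case put $\sigma=1/k$. For $q=\infty$ the claim is the Sobolev inequality, so let $q<\infty$. Choose $\eps$ so that \eqref{eq:disp} holds with $\vartheta=\sigma/4$. Dividing $I$ into $O(\mathcal N)$ intervals, we may assume $\int_I(\mu_0+\kappa)\le\eps$.

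Suppose first that $I\subset[1,\infty)$. We claim that for $t_0\in I$
\begin{equation}\label{eq:unit}
\|\varphi(\D)S(t,t_0)f\|_{L^q(I;L^r)}\lesssim\|f\|_{L^2}.
\end{equation}
Let $\mathcal T_j$ be the operator on the left restricted to $2^j\le t<2^{j+1}$. The operator $\varphi(\D)S(t,s)\varphi(\D)$ is uniformly bounded from $L^1$ to $L^\infty$, and it obeys \eqref{eq:disp} when $t-s\ge1$. By the Keel--Tao theorem the $\mathcal T_j$ are uniformly bounded from $L^2$ to $L^qL^r$. For $l\ge j+2$ we interpolate \eqref{eq:disp} with the $L^2$ bound and use H\"older's inequality in time. As $\sigma(1-\frac2r)\ge\frac2q$, this gives
\[
\|\mathcal T_l\mathcal T_j^*\|_{L^{q'}L^{r'}\to L^qL^r}\lesssim2^{(j+l)/q}\big(2^{(l-j)/4-l}\big)^{\sigma(1-2/r)}\le2^{-(l-j)/(2q)} .
\]
Since $q'\le q$, Young's inequality for sequences and the $TT^*$ argument prove \eqref{eq:unit}.

Now let $I$ be general and put
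\[
a_\Lambda=\|u_\Lambda\|_{L^\infty L^2}+\|f_\Lambda\|_{L^1L^2}.
\]
By Lemma \ref{lem:red} and Minkowski's inequality, $(\sum a_\Lambda^2)^{1/2}\lesssim\|U\|_{L^\infty L^2}+\|F\|_{L^1L^2}$. We claim that $\|u_\Lambda\|_{L^qL^r}\lesssim\Lambda^\rho a_\Lambda$. By scale invariance it suffices to take $\Lambda=1$. For $t\le1$ the claim is Bernstein's inequality. For $t\ge1$ we have $u_1=\varphi(\D)u_1$, and $\|(\D_t+p^w)u_1\|_{L^1L^2}\lesssim a_1$ by \eqref{eq:err}. So the claim follows from \eqref{eq:unit} and Duhamel's formula. The Littlewood--Paley inequality, valid since $q\ge2$ and $2\le r<\infty$, completes the proof.
\end{proof}

\begin{cor}\label{cor:CP}
Let $I=[0,\infty)$. If every eigenvalue of $A$ satisfies the hypotheses of one of the two theorems for the pair $(q,r)$, then the global estimate \eqref{eq:Str} holds, with a constant depending on $\mathcal N$.
\end{cor}

\begin{proof}
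The eigenprojections add up to the identity. Lemma \ref{lem:red} and Gronwall's inequality bound $\|U\|_{L^\infty L^2}$ by the right-hand side of \eqref{eq:Str}. Now sum \eqref{eq:main} over the eigenvalues.
\end{proof}

The range of exponents in Theorem \ref{thm:convex} is best possible, because for constant coefficients (A4) is necessary by Knapp's example; compare \cite{Io}. This leads to the following principle.

\begin{cor}\label{cor:freeze}
Assume (A1)$_2$, (A2) and (A3), and let $2\le q<\infty$, $2<r<\infty$. Suppose that the equations with frozen coefficients satisfy
\[
\big\||\D|^{-\rho}\ee^{\ii t\lambda(t_0,x_0,\D)}f\big\|_{L^q(\R;L^r)}\le C\|f\|_{L^2}
\]
uniformly in $(t_0,x_0)$. Then \eqref{eq:main} holds.
\end{cor}

\begin{proof}
Freeze $(t_0,x_0)$, and let $\xi\in\Sph^{n-1}$ and $h$ be small. The set
\[
\mathcal C=\{\eta:\ |\eta|\le2,\ \eta\cdot\xi\ge\tfrac12,\ |\Delta(\xi,\eta)|\le2h\}
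\]
is convex, and by (A3) the measure of the cap in (A4) is $O(|\mathcal C|)$. Let $\widehat f=1_{\mathcal C}$ and $|t|\le c/h$. Then $\big||\D|^{-\rho}\ee^{\ii t\lambda}f\big|\gtrsim|\mathcal C|$ whenever $x+t\nabla\lambda(\xi)$ lies in a small multiple of the polar body of $\mathcal C-\mathcal C$. By John's theorem this body has volume comparable to $|\mathcal C|^{-1}$. The hypothesis gives $h^{-1/q}|\mathcal C|^{1-1/r}\lesssim|\mathcal C|^{1/2}$. This is (A4) with $\sigma$ defined by $\frac1q=\sigma(\frac12-\frac1r)$.
\end{proof}

\subsection{Sharpness of the regularity}
Two derivatives are needed in Theorem \ref{thm:convex} already for the wave equation \cite{SS,ST}. Without convexity more are needed.

\begin{thm}\label{thm:sharp}
Let $A_0$ and $k$ be as in (a) or (b) of Section \ref{sec:exnc}, let $I=[0,1]$, and let $s<k$. There are symbols $A(t,x,\xi)$ with the following properties.
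\begin{enumerate}
\item The coefficients belong to $C^{s'}(I\times\R^n)$ for all $s'<k$, and they are arbitrarily close to those of $A_0$ in $C^s$.
\item The perturbed root satisfies (A2) and (A5)$_k$. In particular, its frozen coefficient equations satisfy all $\frac1k$-admissible estimates uniformly.
\item Estimate \eqref{eq:main} fails, with any constant, whenever $\frac1q=\frac1k(\frac12-\frac1r)$ and $2<r<\infty$.
\end{enumerate}
In case (b) the system is differential, and it is symmetric if $A_0$ is.
\end{thm}

The construction imitates a phase mask in optics. Positive curvature spreads a wave out, so that its frequencies separate in space. A weak perturbation then cancels the phase of order $k$, and negative curvature brings the wave back to its focus.

\begin{proof}
Consider a time interval made of $N\ge4$ periods of length $\tau$, and measure $t$ from its left end. Let $a\not\equiv0$ be smooth and $\tau$-periodic, supported in the interior of the second half of each period, and as small as we wish in $C^{k+1}$. With $c(\nu)$ from \eqref{eq:family}, choose a smooth $\tau$-periodic function $\beta$, supported where $a\ne0$, such that
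\[
\Theta(t)=\int_0^t\big(c(a')+\beta\,(-a)^k\big)
\]
is $\tau$-periodic. Let $W\in C_0^\infty(\R)$ equal $y^k$ on a sufficiently large interval. For large $\Lambda$ put
\[
A=A_{a'(t)}(\xi)+V(t,x_1)\varpi(\xi)\mathrm I,\qquad V=\Lambda^{-1}\beta(t)W(\Lambda^{1/k}x_1).
\]
All other choices are fixed before $\Lambda$. Hence $\|V\|_{C^{s'}}=O(\Lambda^{s'/k-1})\to0$ as $\Lambda\to\infty$, for each $s'<k$.

Let $h=c_0(\tau\Lambda)^{-1/k}$, where $c_0>0$ is small and depends only on $A_0$. Let $\phi_2\ge0$ be a fixed bump function with small support around $0$. Let $v(\nu,\xi)$ be a smooth unit eigenvector for $\lambda_\nu$ near $e_n$, homogeneous of degree zero. Define
\[
\widehat U(t,\xi)=\ee^{\ii(aQ+\Theta P)}\,v(a',\xi)\,\widehat f(\xi),\qquad
\widehat f(\xi)=(h\Lambda^n)^{-1/2}\phi_2\Big(\frac{\xi_1}{h\Lambda},\frac{\xi_2}\Lambda,\dots,\frac{\xi_{n-1}}\Lambda,\frac{\xi_n}\Lambda-1\Big).
\]
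Then $\|U(t)\|_{L^2}\simeq1$ and $\Pi U=U$.

We show that $U$ is an approximate solution. Multiplication by $\ee^{\ii\theta\Lambda^{1/k}x_1}$ shifts $\xi_1$ by $\theta\Lambda^{1/k}$. For fixed $\theta$ this shift is $o(h\Lambda)$, because $k\ge3$. It changes $aQ$ by $-\theta a\Lambda^{1/k}\xi_1/\varpi+o(1)$. It changes the product of the other factors in $\Lambda^{-1}\varpi\widehat U$ by $o(1)$ in $L^2$. Writing $W$ as a Fourier integral and using dominated convergence, we get
\[
\mathcal F[V\varpi(\D)U]=\Lambda^{-1}\beta\,W\big(-a\Lambda^{1/k}\xi_1/\varpi\big)\varpi\widehat U+o(1)=\beta(-a)^kP\,\widehat U+o(1)
\]
in $L^2$, uniformly in $t$. The second equality holds because the argument of $W$ is bounded on $\supp\widehat f$ independently of $\Lambda$. The remainder in \eqref{eq:family} is $O(\Lambda h^{k+1})=o(1)$ there. By the choice of $\Theta$, the function $F=\D_tU-A(t,x,\D)U$ therefore satisfies
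\[
\|F(t)\|_{L^2}\lesssim|a''(t)|+o(1)\lesssim1 .
\]

In the first half of each period $a=a'=0$ and $|\Theta P|\lesssim\tau\Lambda h^k=c_0^k$ on $\supp\widehat f$. So there is no cancellation in the Fourier integral for $|\D|^{-\rho}U$ on a box of volume comparable to $(h\Lambda^n)^{-1}$. For these times
\[
\big\||\D|^{-\rho}U(t)\big\|_{L^r}\gtrsim\Lambda^{-\rho}(h\Lambda^n)^{1/2-1/r}=\Lambda^{1/q}h^{k/q}\gtrsim\tau^{-1/q}.
\]
We cut $U$ off in time within the first and the last period and extend it by zero. This adds $O(1)$ to $\|F\|_{L^1L^2}$. The left-hand side of \eqref{eq:main} is then at least $cN^{1/q}$, while the norms on the right are $O(1)$. The constants do not depend on $N$ or $\tau$.

Finally, carry out this construction for $N=4,5,\dots$ on disjoint subintervals of $I$, and put $A=A_0$ elsewhere. Choose $a$ and then $\Lambda$ so that the $N$-th perturbation has norm at most $2^{-N}\eps_0$ in $C^{\max(s,k-1/N)}$, where $\eps_0>0$ is arbitrarily small. The resulting symbol has properties (1)--(3).
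\end{proof}

\appendix
\section{Quoted results}

\begin{thm}\label{thm:quoted}
\begin{enumerate}
\item[(a)] (Calder\'on \cite{Ca}, Coifman--Meyer \cite{CM}.) If $|\pa^\alpha m_1(\xi)|\le C_\alpha|\xi|^{1-|\alpha|}$ for all $\alpha$, then $\|[m_1(\D),a]\|_{L^2\to L^2}\le C\|\nabla a\|_{L^\infty}$. The constant $C$ is bounded by a multiple of the sum of finitely many $C_\alpha$.
\item[(b)] (Glaeser \cite{Gl}.) Let $f\ge0$ and $|\nabla^2f|\le H$ on the closed ball of radius $|\nabla f(y)|/H$ around $y$. Then $|\nabla f(y)|^2\le2Hf(y)$.
\item[(c)] (van der Corput; see \cite[Chapter VIII]{St}.) If $j\ge2$, $\psi$ is real and $|\psi^{(j)}|\ge\Lambda$ on an interval, then $|\int\ee^{\ii\psi}b|\le C_j\Lambda^{-1/j}(\|b\|_{L^\infty}+\|b'\|_{L^1})$ on that interval.
\item[(d)] (Keel--Tao \cite{KeT}.) Let the operators $\mathcal T(t)$ be uniformly bounded on $L^2$, and let $\|\mathcal T(t)\mathcal T(s)^*\|_{L^1\to L^\infty}\lesssim(1+|t-s|)^{-\sigma}$. Then $\|\mathcal T(t)f\|_{L^qL^r}\lesssim\|f\|_{L^2}$ for all $\sigma$-admissible pairs.
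\end{enumerate}
\end{thm}

\begin{thebibliography}{99}

\bibitem{BNW} J. Bruna, A. Nagel, S. Wainger, Convex hypersurfaces and Fourier transforms, {\em Ann. of Math.} {\bf 127} (1988), 333--365.

\bibitem{Ca} A. P. Calder\'on, Commutators of singular integral operators, {\em Proc. Nat. Acad. Sci. U.S.A.} {\bf 53} (1965), 1092--1099.

\bibitem{CS} Y. Chen, H. F. Smith, Dispersive estimates for the wave equation on Riemannian manifolds of bounded curvature, arXiv:1808.01389.

\bibitem{CM} R. Coifman, Y. Meyer, Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires, {\em Ann. Inst. Fourier} {\bf 28} (1978), 177--202.

\bibitem{FM} D. Frey, Y. Mesfun, Global Strichartz estimates for wave equations with time-dependent structured Lipschitz coefficients, arXiv:2606.25805.

\bibitem{Ga} L. G{\aa}rding, An inequality for hyperbolic polynomials, {\em J. Math. Mech.} {\bf 8} (1959), 957--965.

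\bibitem{Gl} G. Glaeser, Racine carr\'ee d'une fonction diff\'erentiable, {\em Ann. Inst. Fourier} {\bf 13} (1963), 203--210.

\bibitem{HV} J. W. Helton, V. Vinnikov, Linear matrix inequality representation of sets, {\em Comm. Pure Appl. Math.} {\bf 60} (2007), 654--674.

\bibitem{Io} A. Iosevich, Fourier transform, $L^2$ restriction theorem, and scaling, {\em Boll. Unione Mat. Ital. B (8)} {\bf 2} (1999), 383--387.

\bibitem{KeT} M. Keel, T. Tao, Endpoint Strichartz estimates, {\em Amer. J. Math.} {\bf 120} (1998), 955--980.

\bibitem{KT} H. Koch, D. Tataru, Dispersive estimates for principally normal pseudodifferential operators, {\em Comm. Pure Appl. Math.} {\bf 58} (2005), 217--284.

\bibitem{MR10} T. Matsuyama, M. Ruzhansky, Asymptotic integration and dispersion for hyperbolic equations, {\em Adv. Differential Equations} {\bf 15} (2010), 721--756.

\bibitem{MT} J. Metcalfe, D. Tataru, Global parametrices and dispersive estimates for variable coefficient wave equations, {\em Math. Ann.} {\bf 353} (2012), 1183--1237.

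\bibitem{Ru09} M. Ruzhansky, Pointwise van der Corput lemma for functions of several variables, {\em Funct. Anal. Appl.} {\bf 43} (2009), 75--77.

\bibitem{RS10} M. Ruzhansky, J. Smith, {\em Dispersive and Strichartz estimates for hyperbolic equations with constant coefficients}, MSJ Memoirs 22, Tokyo, 2010.

\bibitem{RW} M. Ruzhansky, J. Wirth, Dispersive estimates for hyperbolic systems with time-dependent coefficients, arXiv:1005.2492.

\bibitem{RW2} M. Ruzhansky, J. Wirth, Dispersive type estimates for Fourier integrals and applications to hyperbolic systems, arXiv:1006.5600.

\bibitem{ScS} R. Schippa, R. Schnaubelt, Strichartz estimates for Maxwell equations in media: the fully anisotropic case, arXiv:2211.16130.

\bibitem{ScT} R. Schippa, D. Tataru, Wave packet decompositions and sharp bilinear estimates for rough Hamiltonian flows, arXiv:2509.23551.

\bibitem{Sm} H. F. Smith, A parametrix construction for wave equations with $C^{1,1}$ coefficients, {\em Ann. Inst. Fourier} {\bf 48} (1998), 797--835.

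\bibitem{SS} H. F. Smith, C. D. Sogge, On Strichartz and eigenfunction estimates for low regularity metrics, {\em Math. Res. Lett.} {\bf 1} (1994), 729--737.

\bibitem{ST} H. F. Smith, D. Tataru, Sharp counterexamples for Strichartz estimates for low regularity metrics, {\em Math. Res. Lett.} {\bf 9} (2002), 199--204.

\bibitem{St} E. M. Stein, {\em Harmonic analysis}, Princeton University Press, 1993.

\bibitem{Su94} M. Sugimoto, A priori estimates for higher order hyperbolic equations, {\em Math. Z.} {\bf 215} (1994), 519--531.

\bibitem{Su96} M. Sugimoto, Estimates for hyperbolic equations with non-convex characteristics, {\em Math. Z.} {\bf 222} (1996), 521--531.

\bibitem{Ta} D. Tataru, Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III, {\em J. Amer. Math. Soc.} {\bf 15} (2002), 419--442.

\end{thebibliography}
\end{document}
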